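\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\sg}{\sigma}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Joint Equidistribution on Ordered Multiset Partitions]{An Extension of the Remmel--Wilson Equidistribution Theorem to Pairs of Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

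\begin{document}
\begin{abstract}
We show that the equidistribution of the inversion number and the major index on ordered set partitions, due to Remmel and Wilson, is the one-row case of a bivariate symmetry. For each way of arranging the blocks of an ordered multiset partition in a rectangle we define an inversion number and a major index, and we prove that transposing the rectangle interchanges their roles in the joint distribution. We compute this distribution in closed form. As a consequence we obtain a positive formula for a Theta operator applied to a modified Macdonald polynomial of rectangular shape. A version with polynomial weights holds for every shape.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \emph{ordered multiset partition} is a sequence $\pi = B_1|B_2|\cdots|B_d$ of nonempty finite sets of positive integers, called \emph{blocks}. Let $\OP_{\alpha,d}$ be the set of those with $d$ blocks in which each letter $a$ lies in exactly $\alpha_a$ blocks. When $\alpha=(1^n)$ these are the ordered set partitions of $[n]=\{1,\ldots,n\}$. Writing $\chi$ for the indicator of a statement, we set
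\begin{align*}
\inv(\pi) &= \sum_{u<v} |\{b \in B_u : b > \min B_v\}| \quad \mbox{and}\\
\maj(\pi) &= \sum_{u=1}^{d} (u-1)(|B_u|-1) + \sum_{u=1}^{d-1} u\,\chi(\min B_u > \max B_{u+1}).
\end{align*}
If all blocks are singletons, these are the usual inversion number and major index of a word.

Our starting point is the identity
\begin{equation}\label{rw}
\sum_{\pi \in \OP_{\alpha,d}} q^{\inv(\pi)} = \sum_{\pi \in \OP_{\alpha,d}} q^{\maj(\pi)}.
\end{equation}
The case $\alpha = (1^n)$ was conjectured by Haglund and is the main theorem of Remmel and Wilson \cite{rw}. Both sides then equal $[d]_q!\,S_{n,d}(q)$, where $S_{n,d}(q)$ is a $q$-Stirling number. Wilson \cite{wilson} proved \eqref{rw} for all $\alpha$.

For every divisor $r$ of $d$, we will write the blocks of $\pi$ in rows of length $r$ and read off two nonnegative statistics $\inv_r(\pi)$ and $\maj_r(\pi)$. At the two extremes,
\[
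(\inv_d,\maj_d) = (\inv,0) \quad \mbox{and} \quad (\inv_1,\maj_1) = (0,\maj).
\]
Our main result, Theorem \ref{thm:main}, states that for all $r$, $k$, and $\alpha$,
\begin{equation}\label{main}
\sum_{\pi \in \OP_{\alpha,rk}} q^{\inv_r(\pi)}\, t^{\maj_r(\pi)} = \sum_{\pi \in \OP_{\alpha,rk}} q^{\maj_k(\pi)}\, t^{\inv_k(\pi)}.
\end{equation}
The case $k=1$ is \eqref{rw}. When all blocks are singletons, our statistics are those of Haglund, Haiman, and Loehr \cite{hhl}, and \eqref{main} is the known symmetry $\Ht_{(r^k)}(q,t) = \Ht_{(k^r)}(t,q)$ of modified Macdonald polynomials. Our proof uses this second special case but not the first. It is algebraic, and it does not produce a bijection.

Several other extensions of \eqref{rw} are known. Rhoades \cite{rhoades} showed that the statistic minimaj has the same distribution, and there are versions for $k$-Stirling permutations \cite{liu}, partial permutations \cite{dz}, and colored ordered multiset partitions \cite{wreath}. Two lines of work involve both $q$ and $t$ and are the closest to ours. First, Wilson \cite{wilson} used \eqref{rw} to construct an extension of the Macdonald polynomials of hook shape. Second, \eqref{rw} is a specialization of the equality between the rise and valley sides of the Delta conjecture \cite{hrw}. The rise version was proved in \cite{dm, bhmps}. The valley version was proved recently by Bai, Gu, Lin, Qiu, and Zhang \cite{theta}, as part of a parking function formula involving the Theta operators of \cite{div}. Their formula covers $\Theta_{e_j}\Ht_{(d)}$, which is the generating function of \eqref{rw}. We will see that the generating function of \eqref{main} is $\Theta_{e_j}\Ht_{(r^k)}$, which neither line of work treats when $r,k \geq 2$. To our knowledge, \eqref{main} is new in these cases, even for ordered set partitions.

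The paper proceeds in four steps. Section \ref{sec:interp} reduces identities such as \eqref{main} to membership in a finite-dimensional space of power series. Section \ref{sec:hecke} uses Hecke operators to construct elements of this space and to encode words. In Section \ref{sec:omp} we define $\inv_r$ and $\maj_r$ and prove \eqref{main}. Section \ref{sec:app} contains the closed form of the distribution, the connection to Theta operators, and a weighted extension to arbitrary shapes.

\section{The Interpolation Method}
\label{sec:interp}

We first recall what we need about Macdonald polynomials. Let $\FF = \mathbb{Q}(q,t)$ and $\kappa = (1-q)(1-t)$. We draw a partition $\nu$ with its longest row at the bottom. For a cell $c$ in column $i$ and in the $j$th row from the bottom, let $z_c = q^{i-1}t^{j-1}$, and let $\arm(c)$ and $\leg(c)$ count the cells to its right in its row and above it in its column. Set
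\begin{gather*}
Z_\nu = \sum_{c \in \nu} z_c, \qquad (y)_\nu = \prod_{c \in \nu}(1-yz_c), \\
\omega_\nu = \prod_{c \in \nu} \left(q^{\arm(c)} - t^{\leg(c)+1}\right)\left(t^{\leg(c)} - q^{\arm(c)+1}\right).
\end{gather*}

The \emph{reading order} lists the rows from top to bottom, each from left to right. Two cells \emph{attack} each other if they share a row, or if they lie in adjacent rows and the upper one is strictly to the right. In a filling $\tau$ of $\mu$ by positive integers, a \emph{descent} is a cell whose entry exceeds the entry just below it. Let $I(\tau)$ count the attacking pairs in which the cell read first has the strictly larger entry. The theorem of Haglund, Haiman, and Loehr \cite{hhl} says that the modified Macdonald polynomial is
\begin{equation}\label{hhl}
\Ht_\mu = \sum_{\tau} x^\tau q^{I(\tau)} \prod_{\text{descents } c} q^{-\arm(c)}\,t^{\leg(c)+1}.
\end{equation}
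Here and below, $x$ raised to an object means the product of $x_a$ over all of its letters $a$.

The $\Ht_\mu$ form a basis of the symmetric functions over $\FF$, and $\Ht_\mu(q,t) = \Ht_{\mu'}(t,q)$. In plethystic notation, they satisfy $\Ht_\mu[1-y] = (y)_\mu$, the Cauchy identity, and Macdonald--Koornwinder duality \cite{ght, haglund}:
\begin{align}
e_n[XY/\kappa] &= \sum_{|\lambda| = n} \Ht_\lambda[X]\Ht_\lambda[Y]/\omega_\lambda, \label{cauchy}\\
(y)_\lambda\, \Ht_\nu[1-y+y\kappa Z_\lambda] &= (y)_\nu\, \Ht_\lambda[1-y+y\kappa Z_\nu]. \label{duality}
\end{align}
By a theorem of Garsia, Haiman, and Tesler \cite[Theorem I.1]{ght}, there are inhomogeneous symmetric functions $\delta_\mu$ of degree at most $|\mu|$ such that, for every partition $\lambda$,
\begin{equation}\label{delta}
\Ht_\lambda[X+1] = \sum_\mu \delta_\mu[Z_\lambda]\, \Ht_\mu[X].
\end{equation}
In particular, $\delta_\mu[Z_\lambda] = \chi(\lambda=\mu)$ whenever $|\lambda| \leq |\mu|$.

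Now define power series in $x_1,x_2,\ldots$ by
\[
E(y) = \prod_{a \geq 1}(1+yx_a) \quad \mbox{and} \quad E_\nu = \prod_{c \in \nu} E(z_c),
\]
and let $W_d$ be the $\FF$-span of the $E_\nu$ with $|\nu| \leq d$.

\begin{lemma}\label{lemma:unique}
An element of $W_d$ with no terms of degree at most $d$ is zero.
\end{lemma}

\begin{proof}
Write the element as $\sum_\nu c_\nu E_\nu$. The coefficient of $x^\lambda$ in $E_\nu$ is $e_\lambda[Z_\nu]$, so $\sum_\nu c_\nu f[Z_\nu] = 0$ for every symmetric function $f$ of degree at most $d$. If $\mu$ were a partition of largest size with $c_\mu \neq 0$, then $f = \delta_\mu$ would give a contradiction.
\end{proof}

A \emph{lift} of $\Ht_\mu$ is an element of $W_{|\mu|}$ equal to $\Ht_\mu$ plus terms of higher degree. Interchanging $q$ and $t$ sends $E_\nu$ to $E_{\nu'}$ and $\Ht_\mu$ to $\Ht_{\mu'}$. Lemma \ref{lemma:unique} therefore gives the following.

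\begin{prop}\label{prop:lift}
Each $\Ht_\mu$ has at most one lift. If $G$ is a lift of $\Ht_\mu$ and $G'$ is a lift of $\Ht_{\mu'}$, then $G(q,t) = G'(t,q)$.
\end{prop}

Lifts are closely related to the dual interpolation functions of Olshanski \cite{olshanski}. To prove \eqref{main}, we will show that the generating function of $(\inv_r,\maj_r)$ is a lift of $\Ht_{(r^k)}$.

\section{Hecke Algebra Interpretations}
\label{sec:hecke}

Fix $N \geq 1$, set $x_a = 0$ for $a > N$, and let $\KK = \FF(x_1,\ldots,x_N)$. We work with operators on $\KK(\xi_1,\ldots,\xi_r)$, where functions act by multiplication. Let $s_i$ interchange $\xi_i$ and $\xi_{i+1}$, and set
\[
T_iP = P + (\xi_{i+1}-q\xi_i)\frac{P - s_iP}{\xi_i - \xi_{i+1}}, \qquad \rho P = E(\xi_1)\,P(\xi_2,\ldots,\xi_r,t\xi_1).
\]
The $T_i$ are Demazure--Lusztig operators. They satisfy the braid relations, the quadratic relation $T_i^2 = (1-q)T_i + q$, and
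\begin{equation}\label{bernstein}
T_i \cdots T_{j-1}\,\xi_j\,T_{j-1}\cdots T_i = q^{j-i}\xi_i \qquad (i \leq j).
\end{equation}
Moreover, $T_i$ fixes and commutes with every function symmetric in $\xi_i$ and $\xi_{i+1}$. Directly from the definition,
\[
\rho\xi_i = \xi_{i+1}\rho, \qquad \rho\xi_r = t\xi_1\rho, \qquad \rho T_i = T_{i+1}\rho, \qquad \rho^2T_{r-1} = T_1\rho^2
\]
whenever the indices are in range. We put
\begin{gather*}
C = T_1\cdots T_{r-1}, \qquad C^* = T_{r-1}\cdots T_1,\\
K = \xi_1^{-1}(\rho - C), \qquad \Phi = (\xi_r - q^{r-1})\rho^{-1},\\
Y_i = \xi_i^{-1}\left(1 + q^{1-r}\,T_i\cdots T_{r-1}\,\Phi\, T_1 \cdots T_{i-1}\right).
\end{gather*}
Apart from conventions and the factor $E(\xi_1)$, the operators $\Phi$ and $Y_i$ are those of Knop's theory of interpolation polynomials \cite{knop} (see also \cite{sahi}), and $K$ is a lowering operator of the kind studied in \cite{bf}. We will derive the relations that we use.

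Let $\mathcal{R}_r$ be the ring obtained from $\KK[\xi_1,\ldots,\xi_r]$ by inverting all $\xi_i$ and all $E(t^n\xi_i)$ with $n \in \mathbb{Z}$. The operators above preserve $\mathcal{R}_r$, and its elements can be evaluated at any point with nonzero coordinates in $\FF$. Let $\varepsilon_r : \mathcal{R}_r \to \mathcal{R}_{r-1}$ set $\xi_r = q^{r-1}$.

\begin{lemma}\label{lemma:relations}
\leavevmode
\begin{enumerate}
\item[(a)] $KT_i = T_{i+1}K$ for $i \leq r-2$, and $K^2T_{r-1} = T_1K^2$. Hence $K^r$ commutes with every $T_i$.
\item[(b)] $KY_i = Y_{i+1}K$ for $i<r$, and $tKY_r = Y_1K$.
\item[(c)] $\varepsilon_rY_i = Y_i\varepsilon_r$ for $i<r$, and $\varepsilon_rY_r = q^{1-r}\varepsilon_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first relation in (a) follows from $CT_i = T_{i+1}C$. For the second, let $C' = T_2\cdots T_{r-1}$ and $U = C'\rho$. By \eqref{bernstein},
\[
\xi_1\xi_2K^2 = (\rho - qT_1^{-1}C')(\rho - C) = \rho^2 - \left(UT_{r-1} + qT_1^{-1}U\right) + qT_1^{-1}C'C.
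\]
Each of the three terms $X$ on the right satisfies $XT_{r-1} = T_1X$. For the term in parentheses, both products equal $qU + T_1UT_{r-1}$. For the last term, we use $C'CT_{r-1} = C^2 = T_1C'C$. The statement about $K^r$ follows on writing $K^r = K^{i-1}K^2K^{r-1-i}$.

For (b), the definitions and \eqref{bernstein} give
\[
K\Phi = t - q^{r-1}Y_1, \qquad \Phi K = t - tq^{r-1}Y_r, \qquad qY_{i+1} = T_iY_iT_i.
\]
Computing $K\Phi K$ in two ways yields $tKY_r = Y_1K$. Now let $r \geq 2$ and $V_i = t - q^{r-1}Y_i$. Since $\Phi\xi_2 = \xi_1\Phi$, $\Phi T_{i+1} = T_i\Phi$, and $\Phi^2T_1 = T_{r-1}\Phi^2$, we have $\Phi V_2 = V_1\Phi$. Thus
\[
V_1V_2 = K\Phi V_2 = KV_1\Phi = K^2\Phi^2,
\]
which commutes with $T_1$ by (a). So does $Y_1+Y_2$, by the quadratic relation, and hence so does $Y_1Y_2$. As $T_1Y_1Y_2T_1^{-1} = Y_2Y_1$, the operators $Y_1$ and $Y_2$ commute. Therefore $KV_1\Phi = V_2V_1 = V_2K\Phi$. Since $\Phi$ is invertible on rational functions, $KY_1 = Y_2K$. The other values of $i$ follow from (a) and $qY_{i+1} = T_iY_iT_i$.

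Finally, $\varepsilon_r\Phi = 0$, and the formula for $T_{r-1}$ gives
\[
\varepsilon_rT_{r-1}\Phi = q(\xi_{r-1}-q^{r-2})\,\varepsilon_rs_{r-1}\rho^{-1} = q\,\Phi\,\varepsilon_r,
\]
where the last $\Phi$ acts on $r-1$ variables. This proves (c).
\end{proof}

We attach a sequence of linear functionals to a nonempty partition $\mu$ by going through its cells in reading order. Let $L_0$ be the identity on $\mathcal{R}_0 = \KK$, and let
\[
L_n = \begin{cases} L_{n-1}\,\varepsilon_r & \text{if the $n$th cell is the top cell of column $r$,} \\ L_{n-1}K & \text{if it is not the top cell of its column.}\end{cases}
\]
Thus $L_n$ is defined on $\mathcal{R}_r$, where $r$ is the number of columns met so far. For a cell $c$ in column $i$, let $\sg(c) = q^{i-1}t^{\leg(c)}$. For a scalar $\sg$, let $R_\sg = (\xi_r - \sg)C^*$.

\begin{lemma}\label{lemma:step}
If the $n$th cell $c$ is not the top of its column and $\sg = \sg(c)$, then
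\[
L_nR_\sg = (\sg - q^{r-1})L_{n-1}.
\]
\end{lemma}

\begin{proof}
A cell that is not the top of its column is read exactly $r$ steps after the cell above it, and its value of $\sg$ is $t$ times as large. So Lemma \ref{lemma:relations} shows by induction on $n$ that $L_nY_i = \sg(c_i)^{-1}L_n$, where $c_1,\ldots,c_r$ are the last $r$ cells read. In our situation this gives $L_{n-1}(t - \sg Y_1) = 0$. By \eqref{bernstein}, we have $Y_1\rho = K + (C^*)^{-1}$ and $K\xi_r = t\rho - q^{r-1}(C^*)^{-1}$. Hence
\[
KR_\sg = (t - \sg Y_1)\rho\, C^* + \sg - q^{r-1},
\]
and we apply $L_{n-1}$.
\end{proof}

\begin{lemma}\label{lemma:span}
There is a series $G_\mu \in W_{|\mu|}$ that specializes to $L_{|\mu|}(K^{\mu_1}1)$ for every $N$.
\end{lemma}

\begin{proof}
For $\gamma \in \mathbb{Z}_{\geq 0}^r$, let $\nu$ be the partition whose column heights are the nonzero $\gamma_i$. Define $\ev_\gamma(P) = E_\nu\, P(\bar\gamma)$, where
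\[
\bar\gamma_i = t^{\gamma_i}q^{n_i}, \qquad n_i = |\{j : \gamma_j > \gamma_i\}| + |\{j<i : \gamma_j = \gamma_i\}|.
\]
Then $\ev_\gamma\varepsilon_{r+1} = \ev_{(\gamma,0)}$ and $\ev_\gamma\rho = \ev_{(\gamma_2,\ldots,\gamma_r,\gamma_1+1)}$. If $\gamma_i = \gamma_{i+1}$, then $\bar\gamma_{i+1} = q\bar\gamma_i$ and $\ev_\gamma T_i = \ev_\gamma$. Otherwise $s_i\bar\gamma = \overline{s_i\gamma}$, and $\ev_\gamma T_i$ is an $\FF$-linear combination of $\ev_\gamma$ and $\ev_{s_i\gamma}$. The operator $K$ occurs $|\mu|$ times in $L_{|\mu|}K^{\mu_1}$. So this functional is an $\FF$-linear combination of the $\ev_\gamma$ with $\sum_i \gamma_i \leq |\mu|$, and the coefficients do not depend on $N$. Now apply it to $1$.
\end{proof}

Next we encode words by polynomials, following an idea of Carlsson and Mellit \cite{cm}. (Their algebra is related to \eqref{hhl} in \cite{chooh} and to Theta operators in \cite{diip}. The polynomials below resemble the nonsymmetric spin Hall--Littlewood functions of \cite{bw}.) Let $E_{>a}(y) = \prod_{b>a}(1+yx_b)$. For $w \in \{0,1,\ldots,N\}^r$, define $\psi_w$ by the rules
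\[
\psi_w = \prod_{i=1}^r E_{>w_i}(\xi_i) \ \mbox{ if } w_1 \leq \cdots \leq w_r, \qquad \psi_{s_iw} = T_i^{-1}\psi_w \ \mbox{ if } w_i \leq w_{i+1}.
\]
These rules are consistent by the usual construction of a parabolically induced module: the $T_i^{-1}$ satisfy the braid relations, and $T_i$ fixes the displayed product when $w_i = w_{i+1}$. For $w \in [N]^r$, set $\Psi_w = q^{\inv(w)}x^w\psi_w$. For a polynomial $P$, let $P^\circ$ be its value at $\xi_r = 0$.

\begin{lemma}\label{lemma:insert}
For $w \in [N]^{r-1}$ and $a \in [N]$, we have $\psi_{wa}^\circ = \psi_w$,
\[
\sum_{b=a+1}^N \Psi_{bw} = q^{\inv(w)}x^w\,\xi_1^{-1}C(\psi_{wa} - \psi_w), \quad \mbox{and} \quad \sum_{b=1}^N \Psi_{bw} = K\Psi_w.
\]
\end{lemma}

\begin{proof}
For $i \leq r-2$, the operator $T_i$ commutes with $P \mapsto P^\circ$, and both $\xi_1^{-1}C$ and $K$ intertwine $T_i$ with $T_{i+1}$. So we may assume that $w$ is weakly increasing. Suppose that $j-1$ of its letters are less than $a$, and let $v$ be obtained by inserting $a$ in position $j$. Inserting $a-1$ there also gives a weakly increasing word. Hence
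\begin{gather*}
\psi_{wa} = T_{r-1}^{-1}\cdots T_j^{-1}\psi_v, \qquad \psi_{aw} = T_1^{-1}\cdots T_{j-1}^{-1}\psi_v,\\
\psi_{w(a-1)} = T_{r-1}^{-1}\cdots T_j^{-1}(1+x_a\xi_j)\psi_v.
\end{gather*}
The first claim follows because $T_i^{-1}P$ and $s_iP$ agree at $\xi_{i+1}=0$. By \eqref{bernstein},
\[
\xi_1^{-1}C(\psi_{w(a-1)} - \psi_{wa}) = x_a\,\xi_1^{-1}T_1\cdots T_{j-1}\xi_j\psi_v = x_aq^{j-1}\psi_{aw}.
\]
Since $\psi_{wN} = \psi_w$, the second claim follows by telescoping, and it also holds for $a=0$. That case is the third claim, because $C\psi_{w0} = \psi_{0w} = \rho\psi_w$.
\end{proof}

Since $T_iP$ and $s_iP$ agree at $\xi_i = 0$, the polynomials $CP$ and $\rho P$ agree at $\xi_1 = 0$. Thus $K$ preserves polynomials. If $P$ involves only $\xi_1,\ldots,\xi_{j-1}$, where $j \leq r$, then $KP$ may be computed in $j$ variables. So Lemma \ref{lemma:insert} gives
\begin{equation}\label{allwords}
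K^r1 = \sum_{w \in [N]^r}\Psi_w.
\end{equation}
Finally, define an operator on polynomials by
\[
A_\sg P = K(P^\circ) + (\sg q^{1-r}-1)\,\xi_1^{-1}C(P - P^\circ).
\]
By \eqref{bernstein} and Lemma \ref{lemma:insert},
\begin{gather}
A_\sg R_0 = \sg - q^{r-1}, \qquad A_\sg P = KP \ \mbox{ if $P$ is free of $\xi_r$}, \label{Aalg}\\
A_\sg\Psi_{wa} = x_a\,q^{|\{i \,:\, w_i > a\}|}\sum_{b=1}^N(\sg q^{1-r})^{\chi(b>a)}\,\Psi_{bw}. \label{Aword}
\end{gather}

\section{An Interpolation Method for Ordered Multiset Partitions}
\label{sec:omp}

We now define our statistics and show, one row at a time, that their generating function is $G_{(r^k)}$.

\subsection{Statistics on Ordered Multiset Partitions}

We say that a block \emph{straddles} $a$ if its minimum is less than $a$ and its maximum is greater than $a$. For a row of blocks $B = B_1|\cdots|B_r$, let $\min B$ and $\max B$ be the words formed by the minima and the maxima of its blocks, and set
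\[
\cro(B) = \sum_{u<v}\Big(\chi(\max B_u > \min B_v) + |\{a \in B_u : B_v \text{ straddles } a\}|\Big).
\]
On ordered set partitions, this is a combination of statistics of the kind studied by Steingr\'{i}msson \cite{stein}. For words $m$ and $M$ of length $r$, set
\[
\lk(m,M) = \sum_{u<v}\big(\chi(m_v > M_u) - \chi(m_u > M_u)\big), \qquad \des(m,M) = \sum_u \chi(m_u > M_u).
\]

Given $\pi$ with $rk$ blocks, we write its blocks in reading order in a rectangle with $k$ rows and $r$ columns. Let $B^{(1)},\ldots,B^{(k)}$ be the rows, from top to bottom, and let $\pi^{(1)},\ldots,\pi^{(r)}$ be the columns, each read downward. We define
\begin{align*}
\inv_r(\pi) &= \inv(B^{(1)}) + \sum_{i=2}^k\Big(\cro(B^{(i)}) + \lk(\min B^{(i-1)},\max B^{(i)})\Big) \quad \mbox{and}\\
\maj_r(\pi) &= \sum_{u=1}^r \maj(\pi^{(u)}).
\end{align*}
A pair $u<v$ contributes $-1$ to $\lk(m,M)$ only if $m_u > m_v$. In that case it contributes at least $1$ to $\inv$ or $\cro$ in the upper row, so $\inv_r(\pi) \geq 0$.

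For example, take $\pi = 58|2|7|14|39|6$ and $r=3$. The rectangle is
\[
\begin{array}{|c|c|c|}\hline 58 & 2 & 7 \\ \hline 14 & 39 & 6 \\ \hline\end{array}
\]
and we have $\inv(58|2|7) = 3$, $\cro(14|39|6) = 3$, and $\lk(527,496) = -1$. Thus $\inv_3(\pi) = 5$, while $\maj_3(\pi) = 2+1+1 = 4$.

If all blocks are singletons, then $q^{\inv_r(\pi)}t^{\maj_r(\pi)}$ is the weight of the corresponding filling of $(r^k)$ in \eqref{hhl}. Indeed, the positive terms of $\inv_r$ add up to $I(\tau)$, and the negative terms subtract the arms of the descents.

\subsection{Adding a Row}

For polynomials in $\xi_1,\ldots,\xi_r$, write $P \equiv Q$ if $P-Q$ is a sum of polynomials of the form $(T_i-1)S$ with $S$ a polynomial. Congruences can be multiplied by symmetric polynomials, and $\psi_w \equiv \psi_{w'}$ whenever $w'$ is a rearrangement of $w$. A functional is \emph{invariant} if it takes equal values on congruent polynomials. A monomial is \emph{dominant} if its exponents weakly decrease.

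\begin{lemma}\label{lemma:cong}
\leavevmode
\begin{enumerate}
\item[(a)] Every polynomial $P$ is congruent to a unique linear combination of dominant monomials. If $P$ is free of $\xi_r$, so is this combination.
\item[(b)] Let $\eta_1,\ldots,\eta_h$ be consecutive variables among the $\xi_i$, and let $S$ be a polynomial symmetric in them. Let $P$ and $Q$ be polynomials in the $\eta_i$ alone, of degree at most one in each. If $P$ and $Q$ agree at $(y,qy,\ldots,q^{h-1}y)$ for all $y$, then $SP \equiv SQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $T_i$ shows that if $\gamma_i < \gamma_{i+1}$, then
\begin{equation}\label{straighten}
T_i\xi^\gamma \in \operatorname{span}\{\xi^\beta : |\beta| = |\gamma|,\ \beta >_{\mathrm{lex}} \gamma\}.
\end{equation}
This proves existence in (a). If $P$ is free of $\xi_r$, we never need $i=r-1$. For uniqueness, consider the map
\[
P \mapsto \sum_{g \in \mathfrak{S}_r} g\Big(P\prod_{u<v}\frac{\xi_u - q\xi_v}{\xi_u - \xi_v}\Big).
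\]
It kills $P = (T_i-1)S$, since the expression in parentheses then changes sign under $s_i$. It sends the dominant monomials to nonzero multiples of the Hall--Littlewood polynomials, which are linearly independent \cite[III.1--2]{macdonald}.

For (b), we have $\xi_{i+1}S' \equiv T_i(\xi_{i+1}S') = q\xi_iS'$ whenever $s_iS' = S'$. So in $SP$ we may replace each squarefree monomial of degree $j$ in $P$ by a power of $q$ times $\eta_1\cdots\eta_j$. The replacement does not change the value at $(y,qy,\ldots,q^{h-1}y)$, and its result is determined by this value.
\end{proof}

Our first task is to account for the statistic $\cro$. For $m \in [N]^r$ and a scalar $\sg$, let
\[
Q_m = \sum_{\min B = m} q^{\cro(B)}\,\sg^{\sum_u(|B_u|-1)}\,x^B\,\psi_{\max B},
\]
where $B$ runs over rows of $r$ nonempty subsets of $[N]$. We abbreviate
\[
D_j(\sg) = (\xi_1-\sg)\cdots(\xi_j-\sg).
\]

\begin{lemma}\label{lemma:block}
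There is a polynomial $S$, free of $\xi_r$, such that
\[
D_r(0)\Psi_m \equiv D_r(\sg)Q_m + S.
\]
\end{lemma}

\begin{proof}
We split the condition $\max B_u > m_v$ according to whether $m_u$ is greater than, equal to, or less than $m_v$. This shows that $\cro(B) - \inv(m)$ counts the triples $(a,u,v)$ of three types:
\begin{enumerate}
\item[(i)] $u<v$, $a$ is a nonminimal letter of $B_u$, and $B_v$ straddles $a$;
\item[(ii)] $u \neq v$, $m_u = a$, and $B_v$ straddles $a$;
\item[(iii)] $u<v$, $m_u = m_v = a$, and $|B_u| > 1$.
\end{enumerate}

We build $B$ by distributing the letters $1,\ldots,N$ in turn. Whenever a block receives a letter, we declare whether this letter is its maximum. A nonempty block is \emph{closed} if it has received its maximum and \emph{open} otherwise. The weight of a partial row has a factor $x_b$ for each nonminimal letter $b$, a factor $\sg$ for each letter not declared a maximum, and a factor $q$ for each triple whose letter has been distributed.

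Let $m^+$ be the weakly increasing rearrangement of $m$. Suppose that after the letter $a$ there are $h$ open blocks and $f$ closed blocks, the latter with maxima $M_1 \leq \cdots \leq M_f$. To this partial row we attach the polynomial
\[
\prod_{i \leq f}(\xi_i-\sg)E_{>M_i}(\xi_i)\prod_{f<i\leq f+h}E_{>a}(\xi_i)\prod_{i>f+h}\xi_iE_{>m_i^+}(\xi_i).
\]
We claim that the congruence class of the weighted sum of these polynomials is independent of $a$. For $a=0$ the sum is $D_r(0)\psi_{m^+}$. For $a=N$, the terms with $h>0$ are free of $\xi_r$, and the terms with $h=0$ correspond to the rows in $Q_m$. So the claim gives the lemma after multiplication by $q^{\inv(m)}x^m$.

To prove the claim we use the $q$-binomial theorem in the form \cite{gr}
\begin{equation}\label{qbin}
p_h(y_1,y_3) = \sum_j\qbinom{h}{j}p_{h-j}(y_1,y_2)\,p_j(y_2,y_3), \qquad p_h(y,y') = \prod_{i=0}^{h-1}(y-q^iy').
\end{equation}
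We pass from $a-1$ to $a$ in two stages. First, let $\eta_1,\ldots,\eta_h$ be the variables in the middle product, and factor $E_{>a-1}(\eta_i) = (1+x_a\eta_i)E_{>a}(\eta_i)$. By Lemma \ref{lemma:cong}(b) and \eqref{qbin} at $(1,-\sg x_a,-yx_a)$, we may replace $\prod_i(1+x_a\eta_i)$ by
\[
\sum_j \qbinom{h}{j}x_a^j\prod_{i=0}^{h-j-1}(1+q^i\sg x_a)\prod_{i=1}^j(\eta_i-\sg).
\]
The $j$th coefficient is the total weight of the ways to close $j$ of the open blocks with the letter $a$ and to add $a$ to any subset of the other $h-j$. Those $h-j$ blocks are exactly the ones that straddle $a$, and the powers of $q$ count the triples of type (i).

Second, let $h$ now be the number of blocks that straddle $a$, and let $n$ be the multiplicity of $a$ in $m$. Let $\eta_1,\ldots,\eta_{h+n}$ be the variables that follow those of the closed blocks. Each carries the factor $E_{>a}$. By Lemma \ref{lemma:cong}(b) and \eqref{qbin} at $(0,-\sg,-y)$, we may replace $\eta_{h+1}\cdots\eta_{h+n}$ by
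\[
q^{hn}\sum_j\qbinom{n}{j}q^{\binom{n-j}{2}}\sg^{n-j}\prod_{i=1}^j(\eta_i-\sg).
\]
The $j$th coefficient is the total weight of the ways to start the $n$ blocks with minimum $a$ so that $j$ of them are singletons. Here $q^{hn}$ counts the triples of type (ii), and the remaining powers of $q$ count those of type (iii). The resulting polynomials are the ones attached to the partial rows after the letter $a$, which proves the claim.
\end{proof}

We turn to the interaction between rows. For a rectangle with $r$ columns, let $F_k = L_{rk}$ be the functional reached after $k$ rows. Then $F_1$ is evaluation at $(1,q,\ldots,q^{r-1})$, and $F_{k+1} = F_kK^r$. The formula for $T_i$ shows that $F_1$ is invariant, so every $F_k$ is invariant by Lemma \ref{lemma:relations}(a). Fix $k \geq 1$ and put
\[
\sg = t^k, \qquad \sg_i = q^{i-1}\sg, \qquad \Gamma = F_kA_{\sg_1}\cdots A_{\sg_r}.
\]

\begin{lemma}\label{lemma:link}
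The functional $\Gamma$ is invariant, and for $M \in [N]^r$,
\begin{equation}\label{link}
\Gamma(\psi_M) = \sum_{m \in [N]^r}q^{\lk(m,M)}\,\sg^{\des(m,M)}\,F_k(\Psi_m).
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{Aword} $r$ times to $\Psi_M$ and dividing by $q^{\inv(M)}x^M$ gives \eqref{link}.

We next show that \eqref{link} is symmetric in $M_i$ and $M_{i+1}$. This is a two-row exchange of a familiar kind; compare \cite{ln}. Since $F_k$ is invariant, $F_k(\Psi_m)$ is $q^{\inv(m)}$ times a symmetric function of $m$. Let $y = \sg q^{i+1-r}$. Up to a factor symmetric both in $m_i,m_{i+1}$ and in $M_i,M_{i+1}$, the term of $m$ is
\[
q^{\chi(m_i>m_{i+1})+\chi(m_{i+1}>M_i)-\chi(m_i>M_i)}\;y^{\chi(m_i>M_i)+\chi(m_{i+1}>M_{i+1})}.
\]
This is symmetric in $M_i,M_{i+1}$ if $m_i = m_{i+1}$. Otherwise we add the terms of $m$ and $s_im$. Give a letter the type $0$, $1$, or $2$ according to how many of $m_i,m_{i+1}$ exceed it. The sum depends only on the types of $M_i$ and $M_{i+1}$. When these are $\{0,1\}$, $\{0,2\}$, or $\{1,2\}$, in either order, it equals $q+y$, $y+qy$, or $qy+y^2$, respectively. This proves the symmetry.

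Now $T_i\psi_M$ is either $\psi_{s_iM}$ or $q\psi_{s_iM} + (1-q)\psi_M$. Hence the span $V$ of the $\psi_M$ is stable under $T_i$, and $\Gamma(T_i-1)$ vanishes on $V$. Every dominant monomial of degree less than $N$ is, up to a nonzero scalar, the top homogeneous component of some $\psi_M$ with $M$ weakly increasing. By \eqref{straighten}, the dominant monomials of a given degree generate all monomials of that degree under the $T_i^{\pm1}$. By induction on the degree, $V$ contains all polynomials of degree less than $N$.

So for each monomial $P$, we have $\Gamma((T_i-1)P) = 0$ once $N$ is large. This expression is a polynomial in the $x_a$, which enter only through $E$. Setting the extra variables to zero proves that it vanishes for every $N$.
\end{proof}

\begin{lemma}\label{lemma:transfer}
For $m \in [N]^r$, we have $F_{k+1}(\Psi_m) = \Gamma(Q_m)$.
\end{lemma}

\begin{proof}
We first show that for $0 \leq j \leq r$ and $S \in \KK[\xi_1,\ldots,\xi_j]$,
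\begin{equation}\label{key}
F_{k+1}(D_j(\sg)S) = \Gamma(D_j(0)S).
\end{equation}
Let $y$ be a scalar, $P$ a polynomial, and $0 \leq i < r$. By \eqref{bernstein},
\[
\xi_rT_{r-1}\cdots T_{i+1} = q^{r-i-1}T_{r-1}^{-1}\cdots T_{i+1}^{-1}\xi_{i+1}.
\]
Since $D_i(y)$ commutes with $T_{i+1},\ldots,T_{r-1}$, and $D_{i+1}(y)$ commutes with $T_1,\ldots,T_i$, we get
\[
D_i(y)R_{yq^{r-i-1}}P \equiv q^{r-i-1}D_{i+1}(y)\,T_i\cdots T_1P \equiv q^{r-i-1}D_{i+1}(y)P.
\]
We iterate this with $y = \sg$ and with $y=0$. If $e = (r-1)+\cdots+(r-j)$, the results are
\[
R_{\sg_r}\cdots R_{\sg_{r-j+1}}S \equiv q^eD_j(\sg)S \quad \mbox{and} \quad R_0^jS \equiv q^eD_j(0)S.
\]
Note that $K^iS$ is free of $\xi_r$ for $i < r-j$. So Lemma \ref{lemma:step} and \eqref{Aalg} give
\[
F_{k+1}(R_{\sg_r}\cdots R_{\sg_{r-j+1}}S) = F_k(K^{r-j}S)\prod_{i=r-j+1}^r(\sg_i - q^{r-1}) = \Gamma(R_0^jS).
\]
As $F_{k+1}$ and $\Gamma$ are invariant, \eqref{key} follows.

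By Lemma \ref{lemma:cong}(a), we can write $Q_m \equiv \sum_{j=0}^r D_j(0)S_j$ with $S_j \in \KK[\xi_1,\ldots,\xi_j]$. Lemma \ref{lemma:cong}(b), applied to $\prod_{i>j}(\xi_i-\sg)$, shows that $D_r(\sg)D_j(0)S_j$ is congruent to $D_r(0)D_j(\sg)S_j$ plus a polynomial free of $\xi_r$. By Lemma \ref{lemma:block}, it follows that
\[
\xi_1\cdots\xi_r\Big(\Psi_m - \sum_j D_j(\sg)S_j\Big)
\]
is congruent to a polynomial free of $\xi_r$. Expand the factor in parentheses in dominant monomials. The uniqueness in Lemma \ref{lemma:cong}(a) forces this expansion to vanish. Thus $\Psi_m \equiv \sum_j D_j(\sg)S_j$, and \eqref{key} completes the proof.
\end{proof}

\begin{prop}\label{prop:rows}
For $k \geq 1$ and $m \in [N]^r$,
\[
F_k(\Psi_m) = \sum_\pi q^{\inv_r(\pi)}\,t^{\maj_r(\pi)}\,x^\pi,
\]
where $\pi$ runs over the ordered multiset partitions with $rk$ blocks and letters in $[N]$ whose last row $B^{(k)}$ satisfies $\min B^{(k)} = m$.
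\end{prop}

\begin{proof}
Let $k=1$, and let $h_a$ be the number of letters of $m$ less than $a$. As a nonminimal letter, $a$ may be added to any subset of $h_a$ blocks. From right to left, these additions create $0,1,\ldots,h_a-1$ inversions. So the sum is
\[
q^{\inv(m)}x^m\prod_a\prod_{i=0}^{h_a-1}(1+q^ix_a) = q^{\inv(m)}x^mF_1(\psi_{m^+}) = F_1(\Psi_m).
\]

Now suppose that we place a row $B$ below $k$ rows, the last of which has minima $m'$. This increases $\inv_r$ by $\cro(B) + \lk(m',\max B)$, and it increases $\maj_r$ by $k\sum_u(|B_u|-1) + k\des(m',\max B)$. By induction and \eqref{link}, the sum for $k+1$ rows is $\Gamma(Q_m)$. This equals $F_{k+1}(\Psi_m)$ by Lemma \ref{lemma:transfer}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
For all $r,k \geq 1$, the series
\[
\sum_\alpha\sum_{\pi \in \OP_{\alpha,rk}}q^{\inv_r(\pi)}\,t^{\maj_r(\pi)}\,x^\pi
\]
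equals $G_{(r^k)}$ and is the lift of $\Ht_{(r^k)}$. Consequently, for every $\alpha$,
\[
\sum_{\pi \in \OP_{\alpha,rk}} q^{\inv_r(\pi)}\, t^{\maj_r(\pi)} = \sum_{\pi \in \OP_{\alpha,rk}} q^{\maj_k(\pi)}\, t^{\inv_k(\pi)}.
\]
\end{thm}

\begin{proof}
Sum Proposition \ref{prop:rows} over $m$. By \eqref{allwords}, the series specializes to $F_k(K^r1)$ for every $N$. By Lemma \ref{lemma:span}, it is therefore $G_{(r^k)}$ and lies in $W_{rk}$. Its terms of lowest degree come from the $\pi$ whose blocks are all singletons, and they add up to $\Ht_{(r^k)}$ by \eqref{hhl}. So the series is a lift. The same holds with $r$ and $k$ interchanged, and Proposition \ref{prop:lift} gives the last statement.
\end{proof}

Each $E_\nu$ is symmetric in the $x_a$, so we also obtain the following.

\begin{cor}
The joint distribution of $(\inv_r,\maj_r)$ on $\OP_{\alpha,rk}$ does not depend on the order of the entries of $\alpha$. If $k=r$, it is symmetric in $q$ and $t$.
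\end{cor}

For example, when $r=k=2$ and $\alpha = (1,3,1)$, the $28$ ordered multiset partitions have the distribution
\[
2 + 4(q+t) + 2(q^2+t^2) + 7qt + 3qt(q+t) + q^2t^2.
\]

\section{Applications and Extensions}
\label{sec:app}

Since lifts are unique, any other construction of a lift gives a formula for our distribution. We carry out two such constructions and then consider shapes that are not rectangles.

\subsection{A Closed Form for the Distribution}

For a partition $\nu$, let
\[
c_\nu = (-1)^{rk-|\nu|}\,\frac{(qt)^{|\nu|}\,(q^{-r})_\nu\,(t^{-k})_\nu}{\omega_\nu}.
\]
This vanishes unless $\nu \subseteq (r^k)$.

\begin{thm}\label{thm:closed}
For all $r,k \geq 1$ and all $\alpha$,
\[
\sum_{\pi \in \OP_{\alpha,rk}} q^{\inv_r(\pi)}\, t^{\maj_r(\pi)} = \sum_{\nu \subseteq (r^k)} c_\nu\prod_a e_{\alpha_a}[Z_\nu].
\]
\end{thm}

\begin{proof}
Let $\mu = (r^k)$ and $G = \sum_\nu c_\nu E_\nu$. We must show that $G = G_\mu$. Put $u = q^{-r}$ and $v = t^{-k}$, so that $(1-u)(1-v)/\kappa = uvZ_\mu$. Let $f_\lambda[X] = \Ht_\lambda[1-u+u\kappa X]$. By \eqref{duality} and \eqref{cauchy},
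\begin{align*}
\sum_\nu(-y)^{|\nu|}\frac{(u)_\nu(v)_\nu}{\omega_\nu}f_\lambda[Z_\nu]
&= (u)_\lambda\sum_\nu(-y)^{|\nu|}\frac{\Ht_\nu[1-v]\,\Ht_\nu[1-u+u\kappa Z_\lambda]}{\omega_\nu}\\
&= (u)_\lambda\sum_{n \geq 0}(-y)^ne_n[uvZ_\mu + u(1-v)Z_\lambda]\\
&= (u)_\lambda\prod_{c \in \mu}(1-yuvz_c)\prod_{c \in \lambda}\frac{1-yuz_c}{1-yuvz_c}.
\end{align*}
The left side is a polynomial in $y$. At $y = qt$, the factor $1-yuvz_c$ vanishes exactly when $c$ is the upper right corner of $\mu$. Hence $\sum_\nu c_\nu f_\lambda[Z_\nu] = 0$ whenever $|\lambda| \leq rk$ and $\lambda \neq \mu$.

The top component of $f_\lambda$ is $u^{|\lambda|}\Ht_\lambda[\kappa X]$, so the $f_\lambda$ with $|\lambda| < rk$ span the symmetric functions of degree less than $rk$. It follows that $\sum_\nu c_\nu\Ht_\lambda[\kappa Z_\nu] = 0$ whenever $|\lambda| \leq rk$ and $\lambda \neq \mu$. By \eqref{cauchy},
\begin{equation}\label{Eexp}
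E_\nu = \sum_\lambda\Ht_\lambda[X]\,\Ht_\lambda[\kappa Z_\nu]/\omega_\lambda.
\end{equation}
So $G$ is a multiple of $\Ht_\mu$ plus terms of higher degree, and by Lemma \ref{lemma:unique} it is a multiple of $G_\mu$. Finally, set $x_1 = -1$ and $x_a = 0$ for $a>1$. Then $G$ becomes $c_\emptyset = (-1)^{rk}$, and so does $G_\mu$ by Theorem \ref{thm:main}.
\end{proof}

In particular, the distribution on ordered set partitions of $[n]$ is $\sum_\nu c_\nu Z_\nu^n$. This is a $q,t$-analogue of $(rk)!\,S_{n,rk}$ with nonnegative coefficients. For $k=1$ it is the classical alternating sum for $[r]_q!\,S_{n,r}(q)$.

\subsection{Connection to Theta Operators}

For nonempty $\lambda$, let $\Pi_\lambda$ be the value of $(y)_\lambda/(1-y)$ at $y=1$, and define $\Pi\Ht_\lambda = \Pi_\lambda\Ht_\lambda$. On symmetric functions without constant term, D'Adderio, Iraci, and Vanden Wyngaerd \cite{div} define
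\[
\Theta_{e_j}f = \Pi\left(e_j[X/\kappa]\,\Pi^{-1}f\right).
\]
The next computation is close to identities in \cite{ght, dr}.

\begin{prop}\label{prop:theta}
For every nonempty $\mu$, the series $\sum_{j \geq 0}\Theta_{e_j}\Ht_\mu$ is the lift of $\Ht_\mu$.
\end{prop}

\begin{proof}
Its lowest component is $\Ht_\mu$, so we need only show that it lies in $W_{|\mu|}$. Replace $Y$ by $Y+1$ in \eqref{cauchy}, sum over $n$, and take the coefficient of $\Ht_\mu[Y]$. By \eqref{delta},
\[
\sum_j e_j[X/\kappa]\,\Ht_\mu[X] = \omega_\mu\sum_{\lambda \neq \emptyset}\delta_\mu[Z_\lambda]\,\Ht_\lambda[X]/\omega_\lambda.
\]
Since $\delta_\mu[0] = 0$, we can write $\delta_\mu[X] = \sum_{0<|\nu|\leq|\mu|}b_\nu\Ht_\nu[\kappa X]$. For nonempty $\lambda$ and $\nu$, dividing \eqref{duality} by $1-y$ and setting $y=1$ gives $\Pi_\lambda\Ht_\nu[\kappa Z_\lambda] = \Pi_\nu\Ht_\lambda[\kappa Z_\nu]$. Together with \eqref{Eexp}, this yields
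\[
\sum_j\Theta_{e_j}\Ht_\mu = \frac{\omega_\mu}{\Pi_\mu}\sum_{0<|\nu|\leq|\mu|}b_\nu\Pi_\nu(E_\nu-1). \qedhere
\]
\end{proof}

\begin{cor}\label{cor:theta}
For all $r,k \geq 1$ and $j \geq 0$,
\[
\Theta_{e_j}\Ht_{(r^k)} = \sum_{|\alpha| = rk+j}\ \sum_{\pi \in \OP_{\alpha,rk}}q^{\inv_r(\pi)}\,t^{\maj_r(\pi)}\,x^\pi.
\]
\end{cor}

Let us compare this with \cite{theta}, where Theta operators are applied to the functions $\nabla \mathsf{E}_{d,i}$. The Garsia--Haglund functions $\mathsf{E}_{d,i}$ are combinations of the $s_\lambda[X/(1-q)]$ with $\lambda$ a hook. On the other hand, $\Ht_\mu$ is an eigenfunction of $\nabla$, and $s_\mu$ occurs in $\Ht_\mu[X(1-q)]$. So for $r,k \geq 2$, the polynomial $\Ht_{(r^k)}$ is not in the span of the $\nabla \mathsf{E}_{d,i}$.

\subsection{Varying the Shape}

Section \ref{sec:hecke} applies to every partition $\mu$, and it leads to a version of Theorem \ref{thm:main} for all shapes. In this version the weights are Laurent polynomials that need not be monomials.

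A \emph{set-valued filling} $\tau$ of $\mu$ assigns a nonempty finite set of positive integers to each cell. If $c'$ is the cell just above $c$, let $s(c) = q^{-\arm(c')}t^{\leg(c')+1}$. If $c$ is the top of its column, let $s(c) = 1$. We go through the cells in reading order and through the letters of each cell in decreasing order, keeping a word $w$ that is initially empty. For a letter $a$ in a cell $c$, we do the following.
\begin{enumerate}
\item If $a$ is the largest letter in $c$ and $c$ is not the top of its column, delete the first letter $b$ of $w$ and record the factor $s(c)^{\chi(b>a)}$.
\item If $a$ is not the largest letter in $c$, visit the adjacent pairs $w_i,w_{i+1}$ from right to left. If $w_i \geq w_{i+1}$, interchange them. If $w_i < w_{i+1}$, either interchange them and record $q$, or leave them and record $1-q$. Then delete the first letter $b$ of $w$ and record $s(c)\chi(b>a)$.
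\item In every case, record $q^{|\{i \,:\, w_i>a\}|}$ and append $a$ to $w$.
\end{enumerate}
Let $\wt(\tau;q,t)$ be the sum, over all choices in step 2, of the product of the recorded factors. For example, the filling of $(2,2)$ with top row $2|13$ and bottom row $2|2$ has weight $q^2 + (1-q)t$. So even for rectangles, these weights differ from those of Section \ref{sec:omp}.

\begin{thm}\label{thm:shapes}
For every nonempty partition $\mu$, the following sums over set-valued fillings satisfy
\[
\sum_{\tau \text{ of shape } \mu}\wt(\tau;q,t)\,x^\tau = \sum_{j \geq 0}\Theta_{e_j}\Ht_\mu = \sum_{\tau \text{ of shape } \mu'}\wt(\tau;t,q)\,x^\tau.
\]
\end{thm}

\begin{proof}
We claim that $L_n(\Psi_w)$ is the total weight, including $x^\tau$, of the fillings of the first $n$ cells by subsets of $[N]$ and the choices that end in the word $w$. Let $c$ be the $n$th cell and $\sg = \sg(c)$, so that $s(c) = \sg q^{1-r}$. On polynomials, define
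\[
\partial P = (P - P^\circ)/\xi_r \quad \mbox{and} \quad J = \sum_{i \geq 0}(\sg\partial)^i.
\]
The operator $J$ fixes the polynomials free of $\xi_r$, and $JR_\sg = R_0$. Every polynomial is the sum of one that is free of $\xi_r$ and one in the image of $R_\sg$. We check each summand, using Lemma \ref{lemma:step} and \eqref{Aalg}, and find that
\[
L_n(P) = \begin{cases}L_{n-1}((JP)^\circ) & \text{if $c$ is the top of its column,}\\ L_{n-1}(A_\sg JP) & \text{otherwise.}\end{cases}
\]
By Lemma \ref{lemma:insert} and \eqref{Aword}, the maps $P \mapsto P^\circ$ and $A_\sg$ account for the largest letter of $c$.

Next, $\xi_r^{-1} = q^{1-r}C^*\xi_1^{-1}C$ by \eqref{bernstein}, so Lemma \ref{lemma:insert} gives
\[
\sg\,\partial\Psi_{wa} = s(c)\,x_a\,q^{|\{i \,:\, w_i>a\}|}\sum_{b>a}T_{r-1}\cdots T_1\Psi_{bw}.
\]
Moreover, $T_i\Psi_w$ equals $q\Psi_{s_iw}$, $\Psi_w$, or $\Psi_{s_iw} + (1-q)\Psi_w$ according to whether $w_i$ is greater than, equal to, or less than $w_{i+1}$. These formulas list, with their factors, the words from which steps 2 and 3 lead to $wa$. Thus $(\sg\partial)^i$ accounts for $i$ further letters in $c$. The letter deleted in step 2 is at most the letter appended last, so only strictly decreasing sequences of letters contribute. This proves the claim by induction.

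By \eqref{allwords} and Lemma \ref{lemma:span}, the first sum in the theorem is $G_\mu \in W_{|\mu|}$. If all cells contain singletons, step 2 never occurs, and step 3 compares $a$ with the entries of the earlier cells that attack $c$. So the lowest component of $G_\mu$ is \eqref{hhl}, and $G_\mu$ is a lift of $\Ht_\mu$. Propositions \ref{prop:lift} and \ref{prop:theta} now give both equalities.
\end{proof}

\subsection{Future Directions}

We have not found monomial weights for general $\mu$. Is there a pair of statistics on set-valued fillings of every shape whose generating function is $G_\mu$?

Remmel and Wilson proved their theorem with an insertion bijection, and it is natural to ask for a bijective proof of \eqref{main}. On partitions into singletons, such a bijection would give a combinatorial proof of the $q,t$-symmetry of Macdonald polynomials of rectangular shape.

Lastly, $\Ht_\mu$ is the Frobenius series of a Garsia--Haiman module. Corollary \ref{cor:theta} suggests looking for bigraded $\mathfrak{S}_n$-modules with bases indexed by the ordered set partitions of $[n]$ into $rk$ blocks, in which the bidegree of $\pi$ is $(\inv_r(\pi),\maj_r(\pi))$.

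\end{document}
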